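# A short proof of the rank-zero 2-converse for elliptic curves with abelian two-division field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbb Q$ have abelian two-division field. We give a short proof that finiteness of $\mathrm{Sel}_{2^\infty}(E/\mathbb Q)$ implies $L(E,1)\ne0$. Earlier proofs construct arbitrarily large groups of quadratic twists whose central values all have minimal normalized valuation. We avoid that construction by using Ramsey's theorem to modify one twist at a time.

## 1. Introduction

**Theorem.** *Let $E/\mathbb Q$ be an elliptic curve such that $F=\mathbb Q(E[2])$ is abelian over $\mathbb Q$. If $\mathrm{Sel}_{2^\infty}(E/\mathbb Q)$ is finite, then $L(E,1)\neq0$.*

**Previous work.** The CM case is due to Burungale and Tian [BT1]. Manuscripts of OpenAI [OA] introduced the method of quadratic twist deformations. They also treat $S_3$ two-division fields and rank one, which we do not. Burungale and Tian [BT2] simplified the method and gave a self-contained proof of the Theorem. Theirs is the simplest proof I know, and my account of [OA] relies on it.

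That proof has two halves. First, Kato's Euler system attaches to each twist $E^h$ a defect $\nu(h)$, and the Theorem reduces to $\nu(1)<\infty$. The second and longer half constructs, for every $b$, a group $(\mathbb Z/2)^b$ of twists all of whose non-trivial members minimize a normalized valuation of $L(E^h,1)$. It uses separate constructions for $[F:\mathbb Q]=1,2,3$ [BT2, Theorem E, §§5–7].

**What is new.** No such group is needed. A recurrence lemma (Lemma 2), applied repeatedly at a moving base point, lets us make one modification at a time.

- *Cubic $F$ (§6).* Twisting by $2^M$ primes in homogeneous position lowers the 2-Selmer rank, because a cyclic shift of order $2^M$ is unipotent. It follows that the minimizing twists are exactly those with trivial 2-Selmer group. This replaces the least-weight transfer, symmetrized Selmer matrices, calibration, selectors and maximality argument of [BT2, §7]. It also proves that the 2-adic Birch–Swinnerton-Dyer defect is constant in the family (Corollary 6).
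- *Rational two-torsion (§7).* A trace identity removes all inert primes, so the two remaining cases become one. One family of graphs with an odd number of spanning trees replaces the network operators, selectors and packets of [BT2, §§5–6].

I also reprove the first half (§3). Right exactness and Weierstrass division replace the analysis of units in the cyclotomic layers and the comparison with primitive zeta elements.

**What is borrowed.** The determinant in §3, the trace method in §4, and the graph rules of Lemma 7 are ideas of [OA, BT2]. The trace method goes back to Ono and Skinner [OS]. The three-state relations in §6 and the triangular matrix behind Lemma 8 are adapted from [BT2, §7]. No result of [OA] or [BT2] is assumed.

## 2. Conventions and quoted results

The CM case is [BT1, Theorem 1.1], and [BT2] also relies on [BT1] for it. So assume that $E$ has no CM. By Monsky's parity theorem [Mo], $E$ has root number $+1$.

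The Theorem is invariant under isogeny. We may therefore assume:

$$\text{if }[F:\mathbb Q]=2,\text{ then }\#E(\mathbb F_q)\equiv2 \pmod 4\text{ for infinitely many }q.\tag{1}$$

Indeed, let $P$ be the rational point of order two and $E'=E/\langle P\rangle$. If $E'[2]$ is rational, replace $E$ by $E'$. Otherwise take $q$ inert in both $F$ and $\mathbb Q(E'[2])$. A point of order four in $E(\mathbb F_q)$ would map to a second point of order two in $E'(\mathbb F_q)$, so there is none.

Fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$, with valuation $v(2)=1$. Fix a finite set of primes $\Sigma$ containing $2$ and the bad primes, so large that $\mathcal O_F[1/\Sigma]$ is a principal ideal domain and (K) below holds. Write $G_S$ for the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S$ and $\infty$.

Let $\mathcal H$ be the set of squarefree $h>0$ that are unit squares at every prime of $\Sigma$. Equivalently, every quadratic Dirichlet character of conductor supported on $\Sigma$ is $1$ at $h$. Under multiplication modulo squares, $\mathcal H$ is a group. Let $\chi_h$ be the character of $\mathbb Q(\sqrt h)$, and put $T=T_2E$, $T_h=T\otimes\chi_h$ and $V=E[2]$.

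For $p\notin\Sigma$ put $w(p)=\frac12\dim E(\mathbb F_p)[2]$, and extend $w$ additively to squarefree integers. "Split" and "inert" refer to $F$ and to primes outside $\Sigma$. Split primes have weight $1$. Inert primes have weight $\frac12$ if $F$ is quadratic and $0$ if $F$ is cubic. For $h\in\mathcal H$ we have $w(h)\in\mathbb Z$, since the character of a quadratic $F$ is $1$ at $h$. With $\Omega$ the real period of $E$, put

$$\delta(h)=v\big(L(E^h,1)/\Omega\big)-2w(h)\in\mathbb Z\cup\{\infty\}.$$

Let $\mathbb Q_n$ be the layers of the cyclotomic $\mathbb Z_2$-extension and $\Lambda=\mathbb Z_2[[t]]$ its Iwasawa algebra. Galois acts on group rings through inverses, as in Shapiro's lemma.

Besides class field theory and Poitou–Tate duality, we use the following published results.

**(K) Kato's Euler system** [Ka, 6.6, 8.1.3, 8.12, 9.7, 13.3]. For the abelian fields $K$ unramified at the odd primes of $\Sigma$, there are classes $z_K\in H^1(K,T)$, unramified outside $\Sigma$, with

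$$\mathrm{cor}_{K'/K}\,z_{K'}=\prod_qP_q(\mathrm{Fr}_q^{-1})\,z_K,\qquad P_q(X)=1-\frac{a_q}qX+\frac1qX^2.$$

Here $q$ runs over the odd primes ramified in $K'$ but not in $K$. For $h\in\mathcal H$, the image of $z_{\mathbb Q(\sqrt h)}$ in $H^1(\mathbb Q,T_h)$ has dual exponential $\pm c_0L(E^h,1)/\Omega$ at $2$, with $c_0\ne0$ independent of $h$.

(Fix Kato's auxiliary integers $c,d$ once, put their prime factors in $\Sigma$, and scale his lattice into $T$. The smoothing factors and omitted Euler factors are then independent of $h$.)

**(ES) The Euler system bound** [Ru, Theorem 2.3.4 and §2.4]. Let $S=\Sigma\cup\{q\mid h\}$, and let $\mathbf z(h)\in H^1(G_S,T_h\otimes\Lambda)$ be the class given by the $z_{\mathbb Q_n(\sqrt h)}$. In $\Lambda[1/2]$, the characteristic ideal of the everywhere locally trivial part of $H^2(G_S,T_h\otimes\Lambda)$ divides that of $H^1/\Lambda\mathbf z(h)$. The hypotheses hold by Serre's open image theorem. Also, $L(E^h,1)\neq0$ implies that $\mathrm{Sel}_{2^\infty}(E^h)$ is finite [Ka, 14.2].

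**(FW) Ferrero–Washington** [FW]. In the cyclotomic $\mathbb Z_2$-tower of an abelian field, the class groups have bounded 2-rank.

**(W) Waldspurger's form.** There is a non-zero cusp form $g$ of weight $3/2$, with algebraic coefficients $a(n)$, level supported on $\Sigma$, and even character $\psi$ of 2-power order, such that, with $\eta=\psi\chi_{-4}$:

- (W1) $a(n)=0$ unless $n$ is a unit square at every prime of $\Sigma$;
- (W2) $a(p^2n)=\eta(p)\big(a_p-(\frac np)\big)a(n)-p\,\eta(p)^2a(n/p^2)$ for $p\notin\Sigma$;
- (W3) $2v(a(h))=v(L(E^h,1)/\Omega)+\text{constant}$ for $h\in\mathcal H$.

We recall how this form is obtained. By [FH, Theorem B], some $h_0\in\mathcal H$ has $L(E^{h_0},1)\ne0$. The theta lift of the newform of $E^{h_0}$, for the additive character $e^{2\pi ih_0x}$, then has a non-zero $h_0$-th Fourier coefficient [Wa1]. It is unramified outside $\Sigma$, and $h_0$ is squarefree. So it contains a form of level supported on $\Sigma$, with $a(h_0)=1$ and $T(p^2)$-eigenvalues $\eta(p)a_p$. This is (W2), by [Sh, Theorem 1.7]. A twist of odd order makes the order of $\psi$ a power of $2$, and sieving by quadratic characters gives (W1). Finally, [Wa2, Corollaire 2] gives

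$$a(h)^2=\psi(h/h_0)\sqrt{h/h_0}\;L(E^h,1)/L(E^{h_0},1).$$

**(G) Galois representations** [DDT, Theorem 3.1]. A weight-two newform has a 2-adic representation, unramified outside $2$ and the level, on which $\mathrm{Fr}_q$ has trace $T_q$ and determinant $q\langle q\rangle$. Suppose that an odd prime $p$ divides the level exactly and that the character is ramified at $p$. Then the local representation at $p$ is a sum of two characters. One of them is unramified and sends $\mathrm{Fr}_p$ to the $U_p$-eigenvalue.

## 3. The defect

Let $\mathrm{sel}(h)$ and $\mathrm{tor}(h)$ be the lengths of $\mathrm{Sel}_{2^\infty}(E^h/\mathbb Q)$ and $E^h(\mathbb Q)[2^\infty]$.

**Proposition 1.** *There are a function $\nu:\mathcal H\to\mathbb Z_{\ge0}\cup\{\infty\}$ and a constant $c_1$ with the following properties.*

(i) *Let $X\subset\mathcal H$ be a finite subgroup and $G=\mathrm{Gal}(\mathbb Q(\sqrt X)/\mathbb Q)$. There is $\mathscr L\in\mathbb Z_2[G]$ with $v(\chi_h(\mathscr L))=\nu(h)$ for all $h\in X$.*

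(ii) *If $\mathrm{sel}(h)<\infty$, then $\delta(h)=\nu(h)+\mathrm{sel}(h)-2\,\mathrm{tor}(h)+c_1$.*

*Proof.* Let $K=\mathbb Q(\sqrt X)$ and $R=\Lambda[G]$. Let $S$ consist of $\Sigma$ and the primes ramified in $K$.

*Step 1: a two-term complex.* Let $H^i_+(M)$ be the cohomology of the mapping fibre of $R\Gamma(G_S,M)\to R\Gamma(\mathbb R,M)$. Restriction to $\mathbb R$ is injective in degree $0$, surjective in degree $2$, and bijective in higher degrees [Mi, I.4.10, I.4.16]. So $H^i_+=0$ for $i\ne1,2$.

For $M=T\otimes R$, the fibre is an extension of the local complexes at $S$ by the compactly supported complex. Hence it is perfect and commutes with base change [FK, 1.6.5]. By Tate's Euler characteristic formula it is represented by a map

$$\partial:R^{n+2}\to R^n$$

in degrees $1,2$. Let $\mathbf m\in\bigwedge^2R^{n+2}$ be the vector of signed maximal minors of $\partial$.

*Step 2: some minor is non-zero in the quotient $\mathbb F_2[[t]]$ of $R$.* We must show that $H^2_+(V\otimes\Lambda)$ is finite. The functor $H^2_+$ is right exact, so we may replace $V$ by the module induced from its restriction to $F(i)$. That module has no higher cohomology over $\mathbb R$. It therefore suffices to bound $\dim H^2(\mathcal O_{F(i)\mathbb Q_n}[1/S],\mu_2)$ as $n$ varies. By Kummer theory this is at most the 2-rank of the class group plus the number of primes above $S$. The first term is bounded by (FW). The second is bounded because no prime splits completely in the tower.

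*Step 3: an index formula.* Let $\Pi\in\Lambda$ generate the characteristic ideal of $\bigoplus_{\ell\in\Sigma}H^2(\mathbb Q_\ell,T\otimes\Lambda)$. Then $\Pi(0)\ne0$, because each $H^2(\mathbb Q_\ell,T)$ is finite. Put

$$\mathbf z=2\Pi\cdot(z_{K\mathbb Q_n})_n\in H^1(G_S,T\otimes R).$$

Thanks to the factor $2$, this class lifts to some $\tilde{\mathbf z}\in H^1_+=\ker\partial$. Let $\xi\in\ker\partial$ be the image of a generator of $H^0(\mathbb R,T\otimes R)\cong R$.

Let $R\to O$ be $\chi_h$, followed either by localization at a height-one prime of $\Lambda$ or by $t\mapsto0$. Write $H^i=H^i(G_S,T\otimes O)$, and suppose that $H^2$ has finite length. The Smith normal form of $\partial$ over $O$ shows that $\tilde{\mathbf z}\wedge\xi=\gamma\,\mathbf m$, where $\gamma\in\mathrm{Frac}\,O$ has order $\mathrm{len}(H^1_+/\langle\tilde{\mathbf z},\xi\rangle)-\mathrm{len}\,H^2_+$. In the exact sequence

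$$0\to H^1_+/\langle\tilde{\mathbf z},\xi\rangle\to H^1/O\mathbf z\to H^1(\mathbb R)\to H^2_+\to H^2\to H^2(\mathbb R)\to0,$$

the two real terms have equal length, since $T$ has Herbrand quotient $1$. Thus

$$\mathrm{ord}\,\gamma=\mathrm{len}(H^1/O\mathbf z)-\mathrm{len}\,H^2.\tag{2}$$

*Step 4: proof of (i).* By Step 2, each $h\in X$ gives an element $\gamma_h\in\mathrm{Frac}\,\Lambda$, whose divisor is computed by (2).

This divisor does not depend on $X$. Indeed, a prime $q\in S\smallsetminus\Sigma$ not dividing $h$ multiplies $\chi_h(\mathbf z)$ by $P_q(\chi_h(q)\mathrm{Fr}_q^{-1})$. This non-zero element of $\Lambda$ is the determinant of $1-\mathrm{Fr}_q$ on $T_h(-1)\otimes\Lambda$. By the localization sequence, allowing ramification at $q$ leaves $H^1$ unchanged and multiplies the characteristic ideal of $H^2$ by the same element.

Computing with $X=\langle h\rangle$, we get $\gamma_h\in\Lambda[1/2]$ from (ES). Here $\Pi$ accounts for the local $H^2$ at $\Sigma$. The local $H^2$ is killed by $2$ at $\infty$, and also at $q\mid h$, where inertia acts by $-1$.

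Return to general $X$. Let $m_0$ be the minor from Step 2, and $z_0$ the corresponding coordinate of $\tilde{\mathbf z}\wedge\xi$. Weierstrass division over the complete local ring $\mathbb Z_2[G]$ gives $z_0=Qm_0+r$, with $Q\in R$ and $\deg r$ less than the Weierstrass degree of $m_0$. But $\chi_h(z_0)=\gamma_h\chi_h(m_0)$, so uniqueness of division in $\Lambda[1/2]$ gives $\gamma_h=\chi_h(Q)$. Put $\nu(h)=v(\gamma_h(0))$ and $\mathscr L=Q(0)$.

*Step 5: proof of (ii).* Take $X=\langle h\rangle$ and $O=\mathbb Z_2$. Let $J\cong\mathbb Z_2$ be the quotient of $H^1(\mathbb Q_2,T)$ by its Kummer subgroup. Since the Selmer group is finite, the Poitou–Tate sequence reads

$$0\to E^h(\mathbb Q)[2^\infty]\to H^1\to J\to\mathrm{Sel}_{2^\infty}(E^h)^\vee\to H^2\to\bigoplus_{u\in S\cup\infty}H^2(\mathbb Q_u,T_h)\to E^h(\mathbb Q)[2^\infty]^\vee\to0.$$

The local terms at $\Sigma$ and $\infty$ do not depend on $h$. At $q\mid h$ the local term is dual to $E^h(\mathbb Q_q)[2^\infty]=E(\mathbb F_q)[2]$. So $H^2$ is finite, and (2) gives

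$$\nu(h)=\mathrm{len}(J/O\mathbf z)-\mathrm{sel}(h)-2w(h)+2\,\mathrm{tor}(h)+\text{constant}.$$

By (K), the first term is $v(L(E^h,1)/\Omega)$ plus a constant. If $L(E^h,1)=0$, then $\mathbf z$ is torsion in $H^1$ and both sides are infinite. ∎

By (ii), **it remains to prove that $\nu(1)<\infty$.** We use (i) only through the next lemma. Write $y_I=\prod_{i\in I}y_i$.

**Lemma 2 (recurrence).** *Let $h,y_1,y_2,\ldots\in\mathcal H$ and $M\ge1$. There is a set $I$ with $|I|=2^M$ such that $\min(\nu(hy_I),M)=\min(\nu(h),M)$.*

*Proof.* Apply Proposition 1(i) to $X=\langle h,y_1,\dots,y_b\rangle$. Each $\chi_{y_i}-1$ takes even values, so expanding $\prod_{i\in I}(1+(\chi_{y_i}-1))$ gives

$$\chi_{hy_I}(\mathscr L)=\sum_{J\subset I}2^{|J|}d_J,\qquad d_J\in\mathbb Z_2,\quad d_\varnothing=\chi_h(\mathscr L).$$

If $b$ is large in terms of $M$, Ramsey's theorem gives $I$ of size $2^M$ on whose subsets $d_J\bmod2^M$ depends only on $|J|$. Since $2^M$ divides $2^j\binom{2^M}j$ for $j\ge1$, the sum is congruent to $d_\varnothing$ modulo $2^M$. ∎

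## 4. Coefficients modulo 2

The function $\mathrm{tor}$ is bounded. By Proposition 1(ii) and (ES), $\delta$ is therefore bounded below. By (W) it takes a finite value. Call $h\in\mathcal H$ **minimal** if $\delta(h)$ is as small as possible. By (ii) again, there is an integer $C$ such that

$$\nu(h)\le C\quad\text{for all minimal }h.\tag{3}$$

Using (W3), scale $g$ so that $v(a(h))\ge w(h)$, with equality exactly for minimal $h$. For $h\in\mathcal H$, let $A(h)\in\overline{\mathbb F}_2$ be the residue of $2^{-w(h)}a(h)$. Put $A(n)=0$ for other squarefree $n$. Thus $A$ is non-zero exactly at the minimal twists.

Put $\epsilon=1$ if $[F:\mathbb Q]\le2$ and $\epsilon=0$ if $F$ is cubic. At an odd prime $p$, let $\varphi_p$ be a Frobenius element and $\tau_p$ a lift of a generator of tame inertia, in the same decomposition group.

**Proposition 3.** *Let $m$ be squarefree and prime to $\Sigma$, with $w(m)\in\mathbb Z$, and put $G_m=G_{\Sigma\cup\{p\mid m\}}$. For $k\ge1$ there are locally constant functions $\Phi_m:G_m^k\to\overline{\mathbb F}_2$, symmetric and conjugation-invariant in each variable, with the following properties. All primes below lie outside $\Sigma$ and do not divide $m$.*

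(a) *For squarefree $r=q_1\cdots q_k$, the value $\Phi_m(\mathrm{Fr}_{q_1},\dots,\mathrm{Fr}_{q_k})$ is $A(mr)$ if $w(r)=\epsilon$, and is $0$ otherwise.*

(b) *$\Phi_m(1)=0$, and $\Phi_m(\sigma,u,\dots)=\Phi_m(\sigma u,\dots)+\Phi_m(\sigma u^{-1},\dots)$.*

(c) *$\Phi_m(\mathrm{Fr}_q^2)=2^{-\epsilon}\,\#E(\mathbb F_q)\cdot A(m)$.*

(d) *If $p$ is split, then $\Phi_m(\sigma)=\Phi_{mp}(\sigma\varphi_p)+\Phi_{mp}(\sigma\tau_p\varphi_p)$.*

*Proof.* Write $f[n]$ for the $n$-th coefficient of a form $f$. Define two series, supported on the integers prime to $\Sigma$ and $m$, by

$$B_m[n]=2^{-w(m)}a(mn),\qquad\Theta[j^2]=\eta(j)j,$$

with $\Theta$ zero at non-squares. They are cusp forms of weight $3/2$ and characters $\psi\chi_m$ and $\psi$, of level supported on $\Sigma$ and $m$ [Sh, 1.3, 1.5, 2.2]. Put $b=B_m[1]$, whose residue is $A(m)$.

For squarefree $r$, (W2) gives $v(B_m[rj^2])\ge w(r)$. This coefficient vanishes unless $w(r)\in\mathbb Z$. Hence $2^{-\epsilon}B_m$ is integral at non-squares. If $\epsilon=1$, every $a_p$ is even, and (W2) gives $B_m[j^2]\equiv\eta(j)b\pmod2$ by induction on $j$. So in all cases $2^{-\epsilon}(B_m-b\Theta)$ is integral. With $\theta=\sum_{j\in\mathbb Z}e^{2\pi ij^2z}\equiv1\pmod2$, it has the same reduction as the weight-two cusp form

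$$f=2^{-\epsilon}\,\theta\,(B_m-b\Theta).$$

Let $\mathsf t(\sigma)$ and $\mathsf d(\sigma)$ be the operators acting on each Hecke eigenspace in weight two by the trace and determinant of $\sigma$ in (G). The function $(\mathsf t(\sigma_1)\cdots\mathsf t(\sigma_k)f)[1]$ is continuous on $G_m^k$. At Frobenius elements of distinct primes it equals $f[q_1\cdots q_k]$. By Chebotarev's theorem it is integral. Let $\Phi_m$ be its reduction. Then (a) holds.

(b) We have $\mathsf t(1)=2$ and $\mathsf t(\sigma)\mathsf t(u)=\mathsf t(\sigma u)+\mathsf d(u)\mathsf t(\sigma u^{-1})$. The operator $\mathsf d(u)$ multiplies $\theta B_m$ by a unit $d$ of residue $1$, and $\theta\Theta$ by $\pm d$. So $\mathsf d(u)f-df$ is an integral multiple of $\theta\Theta$. This term contributes nothing: $(\theta\Theta)[r]$ is even for squarefree $r>1$, and Chebotarev's theorem applies again.

(c) By (b), $\Phi_m(\mathrm{Fr}_q^2)$ is the residue of $(T_q^2f)[1]=f[q^2]+q(\langle q\rangle f)[1]$. With $\chi=(\frac mq)$, this is congruent modulo $2$ to

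$$b\,\eta(q)\,\frac{a_q-\chi-q}{2^\epsilon}+b\,q\,\psi(q)\,\frac{\chi-1}{2^\epsilon}.$$

Both fractions are integers, and their sum is $-2^{-\epsilon}\#E(\mathbb F_q)$. The units $\eta(q)$ and $q\psi(q)$ have residue $1$.

(d) Choose a prime $\ell\notin\Sigma$, not dividing $mp$, with $(\frac p\ell)=1$. Let $B_m^-$ be the part of $2^{-\epsilon}B_m$ supported on $(\frac n\ell)=-1$. It is integral, of level prime to $p$. Put

$$B'[n]=\tfrac12\big(B_m^-[pn]-\eta(p)B_m^-[n/p]\big).$$

This form has character $\psi\chi_{mp}$, and $p$ divides its level exactly. By (W2),

$$\begin{aligned}
B'[n]&=B_{mp}^-[n]&&(p\nmid n),\\
B'[pn]&=\tfrac12\eta(p)\big(a_p-1-(\tfrac{mn}p)\big)B_m^-[n]&&(p\nmid n),\\
B'[p^2n]&=\eta(p)(a_p-1)B'[n]-\tfrac12\eta(p)^2(p+1-a_p)B_m^-[n/p].
\end{aligned}$$

Since $a_p$ is even, $B'$ is integral. Put $f'=\theta B'$, and regard Legendre symbols as Galois characters. Suppose that $(\frac\sigma\ell)=-1$. The first two lines and Chebotarev's theorem give the residues

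$$(\mathsf t(\sigma)f')[1]\equiv\Phi_{mp}(\sigma),\qquad(\mathsf t(\sigma)f')[p]\equiv\tfrac12\big(a_p-1-(\tfrac mp)(\tfrac\sigma p)\big)\Phi_m(\sigma).\tag{4}$$

By (G), in each representation contributing to $f'$, the element $1+\tau_p$ is twice the projection to the unramified line. Therefore

$$\big(\mathsf t(\sigma\varphi_p)+\mathsf t(\sigma\tau_p\varphi_p)\big)f'=U_p\big(\mathsf t(\sigma)+\mathsf t(\sigma\tau_p)\big)f'.$$

Take first coefficients and apply (4). As $\tau_p$ changes the sign of $(\frac\sigma p)$, the right side reduces to $\Phi_m(\sigma)$. This proves (d) when $(\frac\sigma\ell)=-1$. Multiplying $\sigma$ by $\tau_\ell$ changes neither side of (d), so it holds for all $\sigma$. ∎

## 5. Marked primes

We fix some notation from class field theory. Let $\Delta=\mathrm{Gal}(F/\mathbb Q)$, let $S\supset\Sigma$ be finite, and put

$$Y_S=\prod_{u\mid S\infty}F_u^\times/F_u^{\times2}.$$

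Let $L_S/F$ be the maximal abelian extension of exponent two unramified outside $S$ and $\infty$. The Artin map identifies $\mathrm{Gal}(L_S/F)$ with $Y_S$ modulo the $S$-units.

A **marked prime** is a split prime $p\notin S$ together with a generator $\pi_p$ of a prime $\mathfrak p\mid p$ of $\mathcal O_F[1/S]$. We take $\varphi_p$ and $\tau_p$ at $\mathfrak p$. The **label** $\lambda_p$ is the class of $\pi_p$ in $Y_S$. Using additive quadratic residue symbols, put

$$e(p,q)=\sum_{s\in\Delta}[s\pi_p/\mathfrak q]\,s\in\mathbb F_2[\Delta]\qquad(p\ne q).$$

Let $*$ be the involution $s\mapsto s^{-1}$. We need three facts.

- **(M1)** $e(p,q)+e(q,p)^*=\beta(\lambda_p,\lambda_q)$ for a fixed biadditive map $\beta$. This is Hilbert reciprocity for the pairs $(s\pi_p,\pi_q)$.
- **(M2)** Given a finite set $P$ of marked primes, infinitely many marked primes $q$ have prescribed $\lambda_q$ and prescribed $e(q,p)$ for $p\in P$. This follows from weak approximation and the existence of degree-one primes in every ray class.
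- **(M3)** The Frobenius of $\mathfrak q$ in $L_{S\cup P}/F$ is an additive function of these data. Adding $1$ to $e(q,p)$ multiplies it by $\tau_p$. Its restriction to $L_S$ is the image of $\lambda_q$. This is Artin reciprocity for $\pi_q$.

## 6. The cubic case

Let $F$ be cubic, with $\Delta=\langle s\rangle$. Then $\mathbb F_2[\Delta]$ acts on $V$ through $\mathbb F_4$, and $\mathrm{tor}=0$. Write $\mathcal S(h)=\mathrm{Sel}_2(E^h/\mathbb Q)\subset H^1(\mathbb Q,V)$.

The local conditions at $\Sigma$ and $\infty$ do not depend on $h$. At an inert prime, $H^1(\mathbb Q_q,V)=0$. At a split prime $p\nmid h$, the condition is $c(\tau_p)=0$. At a split prime $p\mid h$, halving the two-torsion points shows that the condition is

$$c(\varphi_p)=(D_p+\kappa)\,c(\tau_p),\tag{5}$$

where $\varphi_p$ acts on $E[4]$ by $1+2D_p$ and $\chi_h(\varphi_p)=(-1)^\kappa$. All these conditions are self-dual. If $c$ is unramified at a split prime $p$, its local pairing with $c'$ is the Weil pairing $\langle c(\varphi_p),c'(\tau_p)\rangle$.

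**Lemma 4 (lowering the rank).** *If $\dim\mathcal S(h)\ge2$, there are primes $p_1,p_2,\ldots\in\mathcal H$ such that $\dim\mathcal S(hp_I)=\dim\mathcal S(h)-2$ whenever $|I|$ is a power of $2$.*

*Proof.* A non-zero class restricts to a non-zero equivariant homomorphism $G_F\to V$, whose kernel has index four. Three such kernels cannot cover $G_F$. Applying this to a plane in $\mathcal S(h)$ gives $\sigma\in G_F$ such that evaluation at $\sigma$ maps $\mathcal S(h)$ onto $V$. Replace $\sigma$ by its commutator with a lift of $s$. This multiplies the evaluation by the invertible element $s-1$, and makes $\sigma$ trivial on every quadratic field.

Take $S=\Sigma\cup\{q\mid h\}$, and choose $\mu\in Y_S$ mapping to $\sigma$. Since $s+s^{-1}=1$ on $V$, we can choose $e_0\in\{0,1+s\}$ such that

$$\gamma=e_0+e_0^*+\beta(\mu,\mu)$$

is invertible on $V$. By (M2), choose marked primes $p_j$ of label $\mu$ with $e(p_j,p_i)=e_0$ for $i<j$.

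By the choice of $\sigma$, each $p_j$ is a square at the primes of $S$, and each rational $S$-unit is a square modulo $p_j$. As $e_0$ has augmentation zero, the norm of $\pi_{p_j}$ is a square modulo $p_i$ for $i<j$. So the $p_j$ are squares modulo one another. Hence $E^{hp_I}$ has the same local conditions as $E^h$ at $S$ and $\infty$. Its condition at $p_j$, for $j\in I$, does not depend on $I$.

For $x\in V$ put $C_i(x)=\mathrm{cor}_{F/\mathbb Q}(\pi_{p_i}\otimes x)\in H^1(\mathbb Q,V)$, using the Kummer class of $\pi_{p_i}$. This class is unramified outside $S\cup\{p_i\}$, and its localizations at $S$ and $\infty$ do not depend on $i$. Its restriction to $F$ is $\sum_{s'\in\Delta}s'\pi_{p_i}\otimes s'x$. So it takes the value $x$ at $\tau_{p_i}$, and the value $e(p_i,p_j)x$ at $\varphi_{p_j}$ for $j\neq i$.

Write $c\in\mathcal S(hp_I)$ as $c_0+\sum_{i\in I}C_i(x_i)$, with $c_0$ unramified outside $S$. Global reciprocity against $c'\in\mathcal S(h)$ gives $\langle c'(\sigma),\sum x_i\rangle=0$. Thus $\sum x_i=0$, and hence $c_0\in\mathcal S(h)$. Using this and (M1), condition (5) at $p_j$ becomes

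$$c_0(\sigma)+\gamma\sum_{i\in I,\ i<j}x_i=N_jx_j,$$

where $N_j\in\mathrm{End}(V)$ does not depend on $I$. Pass to a subsequence on which $N_j=N$ is constant.

Number $I$ as $1,\dots,n$, and put $u_j=\gamma^{-1}c_0(\sigma)+\sum_{i<j}x_i$. Then $u_{n+1}=u_1$ and $x_j=u_j+u_{j+1}$. If $Z$ is the cyclic shift on $V^n$, the equations say that

$$u=\gamma^{-1}N(1+Z)u.$$

The shift commutes with $\gamma^{-1}N$, and $(1+Z)^n=0$ because $n$ is a power of $2$. So $u=0$, which means that all $x_i=0$ and $c_0(\sigma)=0$. Conversely, every such $c_0$ lies in $\mathcal S(hp_I)$. Thus $\mathcal S(hp_I)$ is the kernel of the surjection $\mathcal S(h)\to V$. ∎

If $\mathrm{sel}(h)<\infty$, then $\dim\mathcal S(h)$ is even by the Cassels pairing. Repeated use of Lemmas 4 and 2 gives the following.

> **(D)** If $\mathrm{sel}(h)<\infty$ and $M\ge1$, there is $h'\in\mathcal H$ with $\mathcal S(h')=0$ and $\min(\nu(h'),M)=\min(\nu(h),M)$.

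Apply (D) to a minimal $h$, with $M>\nu(h)$. Proposition 1(ii) gives $\delta(h')=\delta(h)-\mathrm{sel}(h)$. Therefore

$$h\text{ minimal}\ \Longrightarrow\ \mathcal S(h)=0.\tag{6}$$

We now prove the converse. The **state** of $h$ records one of three values at each split prime $p$: either $p\nmid h$, or $h$ lies in one of the two classes of uniformizers in $\mathbb Q_p^\times/\mathbb Q_p^{\times2}$. The field $F$ is linearly disjoint from all multiquadratic fields. So every state with finite support $m$ is that of some $mq\in\mathcal H$ with $q$ inert. A **triple** consists of three distinct states that agree away from one prime. Let $A_0(h)\in\mathbb F_2$ be $1$ if $\mathcal S(h)=0$, and $0$ otherwise.

**Lemma 5.** *Both $A$ and $A_0$ depend only on the state, and both sum to zero over every triple.*

*Proof.* For $A_0$, the first assertion follows from (5). Consider a triple at $p$, and let $W$ be the Selmer group with no condition at $p$. The three Selmer groups are the kernels on $W$ of $\alpha$, $\alpha'$ and $\alpha+\alpha'$, where

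$$\alpha c=c(\tau_p),\qquad\alpha'c=c(\varphi_p)+D_pc(\tau_p).$$

If localization at $p$ is not injective on $W$, all three kernels are non-zero. Otherwise, by Poitou–Tate duality, $W$ is an isotropic plane. For a basis $c,c'$, isotropy says that $\langle\alpha c,\alpha'c'\rangle+\langle\alpha'c,\alpha c'\rangle=0$. This is the required identity $\det(\alpha+\alpha')=\det\alpha+\det\alpha'$ in $\mathbb F_2$.

For $A$, write $h=mr$, with $m$ the split part. By Proposition 3(a), $\Phi_m$ vanishes whenever one argument lies in $G_F$. If $\sigma,u\notin G_F$, exactly one of $\sigma u^{\pm1}$ lies outside $G_F$. So (a) and (b) give $A(h)=\Phi_m(\sigma)$ for some $\sigma\notin G_F$ with $\chi(\sigma)=\chi(r)$ for all quadratic characters $\chi$ of $G_m$. When $r=1$, the same follows from (c) with $q$ inert.

The state determines the values $\chi(r)$, so we must check that these determine $\Phi_m(\sigma)$. By (b), $\Phi_m(\sigma^{-1})=\Phi_m(\sigma)$, and $\Phi_m(\sigma u^2)=\Phi_m(\sigma)$ for $u\in G_F$. Thus $\Phi_m$ is an inversion-invariant class function on a group $H\rtimes\Delta$, where $H$ has exponent two. Two elements of $Hs$ with the same quadratic characters differ by an element of $(s-1)H$, so they are conjugate. This proves that $A$ depends only on the state.

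Finally, take $h=mq$ with $q$ inert, and $\sigma=\mathrm{Fr}_q$. The three terms of Proposition 3(d) are then the values of $A$ on the triple at $p$. ∎

*Proof of the Theorem for cubic $F$.* Let $y$ be a state with $A_0(y)=1$. Choose a state $x$ with $A(x)\ne0$ that differs from $y$ on a smallest possible set $P$.

For $p\in P$, changing $x_p$ to $y_p$ makes $A$ vanish. By Lemma 5, changing $x_p$ to the third value keeps $A$ non-zero. Repeating this, we see that $A\ne0$ on all $2^{|P|}$ states that differ from $y$ exactly on $P$. By (6), $A_0=1$ on all of them. By Lemma 5, the sum of $A_0$ over these states is $A_0(y)=1$. So $2^{|P|}$ is odd, and $x=y$.

Thus every $h'$ with $\mathcal S(h')=0$ is minimal. By Proposition 1(ii), all such $h'$ have the same finite defect $\nu_0$. Now (D), with $M>\nu_0$, gives $\nu(h)=\nu_0$ whenever $\mathrm{sel}(h)<\infty$. In particular $\nu(1)<\infty$. ∎

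For cubic $F$ and our set $\Sigma$, we have also proved the constancy predicted in [BT2, Remark 1.4].

**Corollary 6.** *If $F$ is cubic, then $v(L(E^h,1)/\Omega)-2w(h)-\mathrm{sel}(h)$ is the same for all $h\in\mathcal H$ with $\mathrm{sel}(h)<\infty$.*

## 7. Rational two-torsion

Now let $[F:\mathbb Q]\le2$, and take $S=\Sigma$ in §5. If $1$ is minimal, we are done by (3). Assume that it is not.

A **graph** $\mathcal G$ is a finite set with labels $\lambda_p\in Y_\Sigma$ and elements $e(p,q)\in\mathbb F_2[\Delta]$, for $p\ne q$, satisfying (M1). A product of distinct marked primes **realizes** a graph. By (M2), a realization of a subgraph extends to the whole graph, with new primes outside any given finite set.

Let $\mathcal G^{pq}$ be the graph obtained by adding $1$ to both $e(p,q)$ and $e(q,p)$. The **contraction** $\mathcal G/pq$ merges $p$ and $q$ into one vertex. Its label, and its values of $e$ with each other vertex, are the sums of those of $p$ and $q$.

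**Lemma 7.** *All realizations $h$ of $\mathcal G$ have the same value $A(h)$, denoted $A(\mathcal G)$. It is zero if some vertex $q$ has $\lambda_q=0$ and $e(q,\cdot)=0$. Moreover,*

$$A(\mathcal G)+A(\mathcal G^{pq})=A(\mathcal G/pq).\tag{7}$$

*Proof.* For $\sigma,u\in G_F$, Proposition 3(a) gives $\Phi_m(\sigma,u)=0$. By (b), $\Phi_m(\sigma u^2)=\Phi_m(\sigma)$. So the restriction of $\Phi_m$ to $G_F$ factors through $\mathrm{Gal}(L_{\Sigma\cup\{p\mid m\}}/F)$. By (M3), for fixed $m$, the value $A(mq)=\Phi_m(\varphi_q)$ depends only on $\lambda_q$ and $e(q,\cdot)$.

Given two realizations $(p_i)$ and $(p_i')$ with no common prime, choose a third realization $(p_i'')$ with $e(p_i'',p_j)=e(p_i'',p_j')=e(i,j)$ for $i\ne j$. We can pass from either of the first two to the third one prime at a time, through realizations of $\mathcal G$, without changing $A$. If two realizations share a prime, compare each with one disjoint from both.

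The vanishing assertion is $\Phi_m(1)=0$. By (M3), identity (7) is Proposition 3(d) with $\sigma=\varphi_q\varphi_p^{-1}$. ∎

Fix distinct vertices $\alpha,\omega$ of $\mathcal G$. Let $W$ be an ordinary multigraph on $\alpha$, $\omega$ and some new vertices. Form $\mathcal G+W$ as follows: adjoin the new vertices with label $0$ and $e=0$, and then add $1$ to $e(p,q)$ and $e(q,p)$ for each edge $pq$ of $W$. Loops are ignored.

For even $n\ge2$, let $W_n$ have new vertices $p_i,q_i$ $(1\le i\le n)$ and edges

$$\alpha p_i\ \ (\text{all }i),\qquad p_iq_j\ \ (j\le i),\qquad\omega p_i\ \ (i\text{ even}),\qquad\omega q_j\ \ (j\text{ odd}).$$

**Lemma 8.** *If $A(\mathcal G)=0$, then $A(\mathcal G+W_n)=A(\mathcal G/\alpha\omega)$.*

*Proof.* Let $\mathrm{st}(W)$ be the number of spanning trees of $W$. We claim that $A(\mathcal G+W)=\mathrm{st}(W)A(\mathcal G/\alpha\omega)$ for every $W$. By (7), both sides satisfy deletion–contraction along any edge meeting a new vertex. So we may assume there is no such edge. If a new vertex remains, both sides vanish. Otherwise $W$ consists of parallel edges $\alpha\omega$, and the claim follows from (7).

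It remains to show that $\mathrm{st}(W_n)$ is odd. By Kirchhoff's theorem, it is the determinant of the Laplacian with $\omega$ deleted. The degrees of $\alpha$ and the $p_i$ are even, and those of the $q_j$ are odd. So a kernel vector modulo $2$, with coordinates $z,x_i,x_j'$ at $\alpha,p_i,q_j$, satisfies

$$\sum_ix_i=0,\qquad z=\sum_{j\le i}x_j',\qquad x_j'=\sum_{i\ge j}x_i.$$

The first and third equations give $x_1'=0$. The second then gives $z=0$ and $x'=0$, and the third gives $x=0$. ∎

**Lemma 9.** *Let $h\in\mathcal H$ realize $\mathcal G$. If a sequence of contractions turns $\mathcal G$ into a graph with $A\ne0$, then $\nu(h)\le C$.*

*Proof.* We induct on the number $k$ of contractions. The case $k=0$ is (3). Let $\mathcal G'$ be the result of the first $k-1$ contractions. By induction we may assume $A(\mathcal G')=0$. Choose $\alpha,\omega\in\mathcal G$ above the two vertices merged last. The same $k-1$ contractions turn $\mathcal G+W_n$ into $\mathcal G'+W_n$, which has $A\ne0$ by Lemma 8.

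Extend $h$ to a realization of the increasing union of the graphs $\mathcal G+W_n$. Put $y_i=p_{2i-1}p_{2i}q_{2i-1}q_{2i}$. Primes of label $0$ split completely in $L_\Sigma$, so $y_i\in\mathcal H$. The edges of $W_n$ depend only on the order and parity of the indices. Hence $hy_I$ realizes $\mathcal G+W_{2|I|}$ for every non-empty finite $I$. By induction, $\nu(hy_I)\le C$. Lemma 2, with $M=C+1$, gives $\nu(h)\le C$. ∎

**Lemma 10.** *There is a non-empty graph with $A\ne0$ whose labels sum to zero.*

*Proof.* Let $h$ be minimal, so that $h\ne1$. If $F=\mathbb Q$, take $\pi_p=p$ for $p\mid h$. The labels sum to the class of $h$, which is zero.

Now let $F$ be quadratic, with $\Delta=\{1,s\}$. The number of inert primes dividing $h$ is even. If $h=mqq'$ with $q,q'$ inert, Proposition 3(a) and (b) give

$$0\ne A(h)=\Phi_m(\mathrm{Fr}_q\mathrm{Fr}_{q'})+\Phi_m(\mathrm{Fr}_q\mathrm{Fr}_{q'}^{-1}).$$

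Both arguments lie in $G_F$, so $mp$ is minimal for some split prime $p$. Repeating this, we may assume that every prime dividing $h$ is split.

Put $H=\mathrm{Gal}(L_\Sigma/F)$. The group $\mathrm{Gal}(L_\Sigma/\mathbb Q)/(1+s)H$ is abelian. Its only squares are $1$ and $\mathrm{Fr}_q^2$, where $q$ is any inert prime. The element $\sigma_h=\prod_{p\mid h}\mathrm{Fr}_p$ of this group is killed by all quadratic characters, so it is a square. If $\sigma_h\ne1$, take $q\nmid h$ outside $\Sigma$ as in (1). Then $q$ is inert, and $\Phi_h(\mathrm{Fr}_q^2)\ne0$ by Proposition 3(c). So $hp$ is minimal for a split prime $p$ with Frobenius close to $\mathrm{Fr}_q^2$. We may thus assume $\sigma_h=1$.

Mark the primes of $h$. After changing one generator by a unit, the labels sum to $\mu+s\mu$ for some $\mu\in Y_\Sigma$. Adjoin two vertices of label $\mu$, with $e(\text{new},\text{old})=0$. Merging both into one old vertex returns the original graph. By (7), applied twice, some graph with these labels has $A\ne0$. Realize it, and replace the generator $\pi$ of one of the two new primes by $s\pi$. This does not change $A$, and the labels now sum to zero. ∎

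*Proof of the Theorem for $[F:\mathbb Q]\le2$.* Let $\mathcal G_0$ be the graph of Lemma 10. By (M2), choose pairwise coprime realizations $y_1,y_2,\ldots$ of $\mathcal G_0$, with $e(q,p)=0$ whenever $q$ lies in a later realization than $p$. Each $y_i$ is minimal, so it lies in $\mathcal H$.

Let $I$ be non-empty and finite. In the graph of $y_I$, merge all vertices of the later copies into one vertex of the earliest copy. Each copy has total label zero, so the result is $\mathcal G_0$. By Lemma 9, $\nu(y_I)\le C$. Lemma 2, with $h=1$ and $M=C+1$, gives $\nu(1)\le C$. By Proposition 1(ii), $L(E,1)\ne0$. ∎

## References

- [BT1] A. Burungale, Y. Tian, *A rank zero $p$-converse to a theorem of Gross–Zagier, Kolyvagin and Rubin*, Ann. of Math. (2026); arXiv:2506.03465.
- [BT2] A. Burungale, Y. Tian, *A rank-zero 2-converse to the Gross–Zagier and Kolyvagin theorem for elliptic curves with abelian two-division field*, arXiv:2611.11566.
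- [DDT] H. Darmon, F. Diamond, R. Taylor, *Fermat's Last Theorem*, in Current Developments in Mathematics, 1995.
- [FH] S. Friedberg, J. Hoffstein, *Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$*, Ann. of Math. 142 (1995).
- [FK] T. Fukaya, K. Kato, *A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory*, Proc. St. Petersburg Math. Soc. XII (2006).
- [FW] B. Ferrero, L. Washington, *The Iwasawa invariant $\mu_p$ vanishes for abelian number fields*, Ann. of Math. 109 (1979).
- [Ka] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).
- [Mi] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.
- [Mo] P. Monsky, *Generalizing the Birch–Stephens theorem. I*, Math. Z. 221 (1996).
- [OA] OpenAI, manuscripts on the 2-converse and Goldfeld's conjecture (2026), as described in [BT2, §1.4].
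- [OS] K. Ono, C. Skinner, *Non-vanishing of quadratic twists of modular $L$-functions*, Invent. Math. 134 (1998).
- [Ru] K. Rubin, *Euler Systems*, Ann. of Math. Studies 147, 2000.
- [Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
- [Wa1] J.-L. Waldspurger, *Correspondance de Shimura*, J. Math. Pures Appl. 59 (1980).
- [Wa2] J.-L. Waldspurger, *Sur les coefficients de Fourier des formes modulaires de poids demi-entier*, J. Math. Pures Appl. 60 (1981).
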